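# First-Order Melting under Equilibrium Polymerization in a Solution: A Rigorous Theory on the Square Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the lattice model of semiflexible linear polymers under equilibrium polymerization that Rane and Gujrati solved on a Husimi cactus. We treat it on the square lattice itself, with no approximation and with rings strictly forbidden. In two explicit parameter ranges we prove that, at low temperatures, the orientationally ordered crystal disappears at a single first-order transition. In the first range, which contains a parameter set of the cactus calculation, the crystal coexists with a dilute solution. In the second, it melts into a concentrated liquid of short chains. At unit end-group weights and small reduced pressure $P_{\rm r}$, the melting temperature is $P_{\rm r}/s_0$ and the latent heat per site is $P_{\rm r}$, up to exponentially small relative errors. The entropy of fusion $s_0$ is a pure number between 0.51 and 0.67. The degree of polymerization drops from an exponentially large value to about two. The proof uses neither reflection positivity nor a cluster expansion.

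## I. Introduction

The order of the melting transition in lattice polymers has been disputed since Flory predicted it to be first order [1]. Nagle questioned the approximations behind this prediction [2]. Gujrati and Goldstein showed that hairpin excitations destroy Flory's perfectly ordered phase at any positive temperature [3]. Corsi and Gujrati included these excitations by working on a Husimi cactus [4].

Rane and Gujrati [5] extended the cactus theory to equilibrium polymerization in a solution, where chains break and recombine and end-groups form a separate species. By solving recursion relations numerically, they found first-order melting in part of the parameter space. They computed the melting temperature, the latent heat and the jump in the degree of polymerization (DP). Their calculation replaces the square lattice by a tree of squares, and its error is unknown.

Other studies show that this replacement cannot be taken for granted. Menon and Pandit simulated a related model that allows rings and found a continuous transition on the square lattice [6]. The field theory of Jacobsen and Kondev predicts continuous melting for a compact chain [7]. Simulations of a single chain at variable density indicate a first-order transition [8]. More recently, Marcato et al. treated ring-free polydisperse solutions by mean-field theory and simulation [9]. None of these works is rigorous. The closest rigorous results establish orientational order for rigid molecules: interacting dimers [10,11], polydisperse rods [12], and long rods and rectangles [13,14].

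The usual rigorous routes to a first-order transition are Pirogov–Sinai theory [15] and reflection positivity [16]. The absence of rings obstructs both. It is a nonlocal constraint, so altering a configuration in one place can close a ring of any size, and we know of no reflection-positive representation of it.

In this paper we prove that the model of Ref. 5 has first-order melting on the square lattice, and we determine its melting properties with error bounds. To our knowledge, this is the first such proof for ring-free equilibrium polymerization on a Euclidean lattice. The transition is obtained at low temperature and low pressure. We do not settle the melting into a dense liquid of long chains that Ref. 5 studies at $P_{\rm r}\cong1$.

Our main tool bounds the free energy of a domain of any shape by the bulk free energy plus a small surface term. We cover the lattice with random translates of the domain, as in Matheron's dead-leaves model [17], and control the entropy by Shearer's inequality [18]. We then remove rings by inserting hairpin pairs, whose energy is almost entirely repaid by their positional entropy. Entropy inequalities were combined with repair maps by Peled and Spinka [19]. Coarse-grained contours come from Refs. 13 and 15, and the passage from a forbidden range of densities to a transition follows Ref. 16.

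Section II defines the model and Section III develops the theory. Section IV gives the melting properties, and Section V our conclusions. Three lemmas are proved in the Appendix.

## II. Model

We use an $n\times n$ torus $\mathbb T$ with $N=n^2$ sites. A configuration is a set of bonds with at most two bonds at each site and no closed ring. Sites with zero, one and two bonds are solvent (v), end-groups (E) and middle-groups (M). In units of the bending energy, the Hamiltonian of Ref. 5, including chemical potentials, is

$$\mathcal H=N_{\rm g}+aN_{\rm p}+bN_{\rm h}+\sum_{ij={\rm Mv,ME,Ev}}c_{ij}N_{ij}-\mu_{\rm M}N_{\rm M}-\mu_{\rm E}N_{\rm E}. \tag{2.1}$$

Here $N_{\rm g}$ counts bends, $N_{\rm p}$ counts square cells containing two opposite bonds (hairpins included), and $N_{\rm h}$ counts hairpins, that is, cells with three bonds. $N_{ij}$ counts unbonded nearest-neighbor contacts. With $\beta=1/T$, we put

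$$Z=\sum e^{-\beta\mathcal H},\qquad f=N^{-1}\ln Z .$$

Cutting all bonds along a line changes $\mathcal H$ by $O(n)$, so $f$ converges by the usual subadditivity argument. Its limit is $P_{\rm r}/T$. The average DP is $M=2(N_{\rm M}+N_{\rm E})/N_{\rm E}$. We write

$$\lambda=\mu_{\rm M}-a,\qquad \kappa=4-2a+2b .$$

In a perfect crystal of parallel chains, replacing the two bonds of a cell by its other two edges creates a pair of hairpins. We call this a *fold*. Its energy is $\kappa$.

We consider two parameter ranges.

**(A) Poor solvent, costly ends:** $0\le a<1$, $b\ge0$, $c_{\rm Mv}>a/2$, $c_{\rm ME}\geq0$, $c_{\rm Ev}\ge0$, and $\mu_{\rm E}\le-(2+2a+b)$.

**(B) Segregated middle-groups, cheap ends:** $0<a<1$, $0\le b\le a/2$, and $c_{\rm Mv},c_{\rm ME}\ge4+2b$. The weights $H=e^{\beta\mu_{\rm E}}$ and $w_{\rm Ev}=e^{-\beta c_{\rm Ev}}$ are arbitrary positive numbers, held fixed as $T$ is lowered.

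Throughout, $|\lambda|\le\lambda_0$ for an arbitrary fixed $\lambda_0>0$. Constants $C$ depend only on $\lambda_0$ and the fixed parameters in (A) or (B).

We label each cell by its lower-left corner $x$, and let $\sigma_x$ record the bonds on its bottom and left edges. Distances are in the maximum norm, and $Q(x,r)$ is the square of radius $r$ about $x$. For the cell $x$, let

- $m_x$ and $e_x$ be the numbers of its M and E corners;
- $p_x$ and $h_x$ be its contributions to $N_{\rm p}$ and $N_{\rm h}$;
- $t_x$ be the contact energy on its four edges;
- $g_x$ be the number of its M corners that have zero or two of their bonds in the cell.

A bend contributes to $g_x$ in two cells, and a straight middle-group in none. Hence

$$\mathcal H=\sum_xu_x,\qquad u_x=\tfrac12g_x+ap_x+bh_x+\tfrac12t_x-\tfrac14(\mu_{\rm M}m_x+\mu_{\rm E}e_x). \tag{2.2}$$

This is a regrouping in the manner of Ref. 20. The energy $u_x$ is bounded and depends only on $\sigma$ in $Q(x,1)$.

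A cell has *class 1* (*class 2*) if it has four M corners and its only bonds are its two horizontal (vertical) edges. Then $u_x=-\lambda$. A cell has *class 0* if all its corners are solvent in range (A), or if it has no M corner in range (B). All other cells are *defective*. Two facts follow directly:

- Nondefective cells that share an edge have the same class.
- Deleting bonds leaves a class-0 cell in class 0 and raises its $\beta u_x$ by at most $C$.

Two cells *touch* if they share a corner, and *components* are defined by touching. We use the standard fact that the cells touching a finite component from outside are connected through edges [21]. For a component of defective cells, these surrounding cells therefore have a common class.

Let $U_x$ be $u_x$ at $\lambda=0$. In range (B) we omit from $U_x$ the terms in $\mu_{\rm E}$ and $c_{\rm Ev}$, which are $O(T)$.

**Lemma 1.** *(i) There is $\tau>0$ such that $U_x\ge\tau$ on every defective cell. (ii) If a component of defective cells has diameter less than $n/3$, the sum of $U_x$ over it and the defective cells it encloses is at least $\kappa$.*

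Thus no local defect is cheaper than a fold.

Finally, let $f_{\rm L}$ be the value of $f$ when all cells are required to have class 0. It is zero in range (A). In range (B) it describes a solution of dimers. Cutting each row of a perfect crystal once gives an allowed configuration, so

$$f\ge f_*-C\beta/n,\qquad f_*\equiv\max(f_{\rm L},\beta\lambda). \tag{2.3}$$

## III. Square Lattice Theory

We fix a small number $\eta>0$, chosen below, and put $\delta=\eta^2$. The constants $C$ do not depend on $\eta$. Let $R$ be the smallest multiple of 8 exceeding $e^{(\kappa-\delta)\beta}$. We take $\beta$ large after choosing $\eta$, and then take $n$ to be a large multiple of $R$.

**Free energy of a domain**

For a probability distribution $\nu$ on configurations and a set $A$ of sites, define

$$F_\nu(A)=S_\nu(\sigma_A)-\beta\sum_{x\in A}\langle u_x\rangle_\nu ,$$

where $S$ is the Shannon entropy. This quantity is subadditive over disjoint sets, and $F_\nu(\mathbb T)\le\ln Z$. If $\nu$ is the Gibbs distribution conditioned on an event $\mathcal E$, then

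$$F_\nu(\mathbb T)=fN+\ln{\rm Prob}(\mathcal E). \tag{3.1}$$

Let $\partial A$ be the set of $x$ for which $Q(x,5)$ meets both $A$ and its complement. Define $\partial_RA$ in the same way with $Q(x,R)$. We call $A$ *coarse* if it is a union of rectangles of a grid whose line spacings lie between $R/4$ and $R$.

Fix a class $q$. A site $x$ is *clean* if all cells in $Q(x,10)$ have class $q$. Its *strip* is the $(2R+1)\times21$ rectangle centered on it, horizontal for $q=0,1$ and vertical for $q=2$. We measure the impurity of $A$ by

$$I=\big\langle\text{number of }x\in\partial A\text{ that are not clean}\big\rangle_\nu,$$

$$\iota\,|A|=|\partial_RA|+\big\langle\text{number of }x\in A\setminus\partial_RA\text{ whose strip is not entirely of class }q\big\rangle_\nu .$$

**Lemma 2.** *(a) If all cells of $A$ have class 0 with $\nu$-probability one, then*
$$F_\nu(A)\le f_{\rm L}|A|+C|\partial A|.$$
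*(b) If $A$ is coarse, then for every $\nu$ and $q$,*
$$F_\nu(A)\le f|A|+\big[C+\delta\beta+C\beta(\iota+1/R)\big]|\partial A|+C\beta I. \tag{3.2}$$

Equation (3.2) contains the exact bulk value $f$, and its surface term is a small multiple of $\beta$.

For impure regions we use a second estimate. Call a component of defective cells *large* if it has more than $m_0=\lceil2\kappa/\tau\rceil$ cells. Give a defective cell the weight $w_x=\tau\beta/2$ if it lies in a large component, and $w_x=1$ otherwise. Let $D(B)$ be the number of defective cells in $B$, and $W(B)\ge D(B)$ their total weight.

**Lemma 3.** *There is a constant $C_1$ such that, for every set $B$ and every $\nu$,*
$$F_\nu(B)\le(f_*+C_1e^{-\beta\kappa})|B|+C|\partial B|-\langle W(B)\rangle_\nu . \tag{3.3}$$
*The same holds with $f$ in place of $f_*$.*

Taking $B=\mathbb T$ and using Eqs. (2.3) and (3.1), we obtain

$$f=f_*+O(e^{-\beta\kappa}),\qquad {\rm Prob}\big[D(\mathbb T)>2C_1e^{-\beta\kappa}N\big]\to0\quad(n\to\infty). \tag{3.4}$$

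**Blocks**

Divide $\mathbb T$ into $R\times R$ blocks. Let $\hat K$ be the union of a block $K$ and its eight neighbors. The block is *good of type $q$* if at most $\eta^2R^2$ cells of $\hat K$ are not of class $q$. It is *bad* if this holds for no $q$. Touching good blocks have the same type.

**Lemma 4.** *(i) If $K$ is bad, then $W(\hat K)\ge\tau\eta\beta R/16$. (ii) If $K$ is good of type $q$, at most $4R\,D(\hat K)$ cells of $\hat K$ are not of class $q$.*

*Proof.* Let $D=D(\hat K)$, and let $D'$ of these cells lie in large components. Inside $\hat K$, the boundary of the class-$q$ cells splits into closed curves and arcs ending on the border. Every edge of such a curve borders a defective cell, and the defective cells along one curve lie in one component. So the total length is at most $4D$, and the curves longer than $4m_0$ have total length at most $4D'$.

A curve of length $\ell<R$ cuts off at most $\ell^2$ cells. If all curves are this short, class $q$ therefore occupies either at most $\sum\ell^2$ cells of $\hat K$ or all but at most $\sum\ell^2$.

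Suppose $D'<\eta R/8$ and $D<\eta^2R^2/(32m_0)$. Then
$$\textstyle\sum\ell^2\le(4D')^2+16m_0D<\eta^2R^2$$
for each $q$. The three classes cannot all be this scarce, so $K$ is good. A bad block thus violates one of the two suppositions. Either violation gives (i), because $R$ is exponentially large in $\beta$.

Statement (ii) is trivial if $D\ge R/4$. Otherwise it follows from $\sum\ell^2\le(4D)^2\le4RD$. ∎

**Contours**

A *contour* is a component of bad blocks. Its *width* is the side, in blocks, of the smallest square containing it. It is *wide* if it fits in no square of side less than $n/(3R)$. We write $\#$ for a number of blocks.

We shall mark certain contours. The union $\Gamma$ of the marked contours always contains all wide contours, and every contour that encloses a marked one. A block outside $\Gamma$ is *covered* if it belongs to, or is enclosed by, an unmarked contour.

We label an uncovered block by its type. We label a covered block by the common type of the blocks surrounding the outermost unmarked contour that covers it. Blocks touching $\Gamma$ are then uncovered, and touching blocks outside $\Gamma$ have equal labels. Let $\Lambda_q$ be the set of blocks with label $q$.

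Put $\theta=e^{-\delta\beta}$ and begin by marking the wide contours. In each subsequent *round* we choose, by a fixed rule, a pair $q,k$ with the following property: the outermost unmarked contours in $\Lambda_q$ of width at least $k$ contain in total
$$\ell>\theta\,\#\Lambda_q/k^3$$
blocks. We mark them all and update the labels. We stop when no round is possible. The final $(\Gamma,\Lambda_0,\Lambda_1,\Lambda_2)$ is the *pattern* of the configuration. With $G=\#\Gamma$, it has three properties.

*(P1) At most $2\theta\,\#\Lambda_q$ blocks of $\Lambda_q$ are covered.* A contour of width $k$ has at least $k$ blocks and covers at most $k^2$. The stopping rule therefore bounds the number covered by $\sum_kk\,\theta\,\#\Lambda_q/k^3$.

*(P2) There are at most $(C/\theta)^G$ patterns with a given $G\geq1$.* A round of size $\ell$ is specified as follows. We give $q$ and $k\le\ell$. We give at most $\ell/k$ root blocks among fewer than $\ell k^3/\theta$ candidates, in at most $(ek^4/\theta)^{\ell/k}\le(C/\theta)^\ell$ ways. We give the shapes of the contours and the types of the blocks touching them, in at most $C^\ell$ ways. These data determine the new labels. Wide contours of total size $\ell$ number at most $3R\ell/n$, so they too can be specified in $C^\ell$ ways. Finally, $G$ splits into successive sizes in at most $2^G$ ways.

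*(P3) If $G>0$, then $G\ge\min\{n/(3R),(\theta N/R^2)^{1/4}\}$.* If no contour is wide, the first round has $\Lambda_q=\mathbb T$, $\ell\ge k$ and $\ell k^3>\theta N/R^2$.

**Absence of mixed states**

**Theorem 1.** *Assume (A) or (B). There are $\delta>0$ and $T_0>0$ such that, for $T<T_0$ and $|\lambda|\le\lambda_0$, the following holds with probability tending to one as $n\to\infty$. All but at most $\gamma N$ cells belong to a single class, where $\gamma=Ce^{-\delta\beta}$, and at most $Ce^{-\kappa\beta}N$ cells are defective.*

*Proof.* Fix a pattern with $G>0$, and let $\nu$ be the Gibbs distribution conditioned on it. For an integer $s\in[R/8,R/4]$, let $B$ be the set of sites within distance $R+s$ of $\Gamma$, and let $A_q=\Lambda_q\setminus B$. The sets $A_q$ are coarse and, together with $B$, partition $\mathbb T$. Moreover,

$$|B|\le25R^2G,\qquad |\partial A_q|\le|\partial B|\le CRG,\qquad|\partial_RA_q|\le CR^2G .$$

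For $x\in\partial A_q$, each cell of $Q(x,10)$ lies in $\hat K$ for some type-$q$ block $K$ touching $\Gamma$. There are at most $8G$ blocks touching $\Gamma$, and each site belongs to $\partial B$ for at most 11 values of $s$. Averaging over $s$ shows that we can choose $s$ so that the three values of $I$ sum to at most $C\eta^2RG$.

The set $B$ contains $\hat K$ for every $K$ in $\Gamma$. Lemma 4(i) gives $W(B)\ge\tau\eta\beta RG/144$. Since $Re^{-\beta\kappa}\le2e^{-\delta\beta}$, Lemma 3 yields

$$F_\nu(B)\le f|B|+CRG-\tau\eta\beta RG/144. \tag{3.5}$$

We claim that, for each $q$,

$$F_\nu(A_q)\le f|A_q|+(C+C\eta^2\beta)RG. \tag{3.6}$$

If $|A_q|\le R^2G/\eta^2$, this follows from Lemma 3 for large $\beta$. It also follows from Lemma 3 if $\langle D(A_q)\rangle_\nu\ge C_1e^{-\beta\kappa}|A_q|$.

In the remaining case we use Lemma 2(b). Here $|\Lambda_q|\le|A_q|+|B|\le2|A_q|$. By (P1), at most $2(\eta^2+2\theta)|A_q|$ cells of $A_q$ are not of class $q$. A strip that is not entirely of class $q$ either has such a cell at its center or contains a defective cell. Hence

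$$\iota\le C\big(\eta^2+\theta+Re^{-\beta\kappa}\big)\le C\eta^2 ,$$

and Eq. (3.2) gives Eq. (3.6).

We add Eqs. (3.5) and (3.6) and use Eq. (3.1). The bulk terms cancel exactly, leaving

$$\ln{\rm Prob}({\rm pattern})\le\big(C+C\eta^2\beta-\tau\eta\beta/144\big)RG\le-\tau\eta\beta RG/288 \tag{3.7}$$

if $\eta$ is small and $\beta$ is large. By (P2) and (P3), the sum of these probabilities over all patterns with $G>0$ tends to zero.

When $G=0$, all blocks have the same label $q$. By (P1) and Lemma 4(ii), at most $2\theta N+36R\,D(\mathbb T)$ cells are not of class $q$. Equation (3.4) completes the proof. ∎

## IV. Results and Discussion

From now on $f$ and $f_{\rm L}$ denote the limits $n\to\infty$. We call a configuration crystalline (CR) if the dominant class in Theorem 1 is 1 or 2, and liquid (EL) if it is 0.

**1. Order of the transition:**

**Theorem 2.** *Assume (A) or (B), and let $T<T_0$. There is a unique $\lambda_{\rm M}\in(-\lambda_0,\lambda_0)$ such that the system is EL for $\lambda<\lambda_{\rm M}$ and CR for $\lambda>\lambda_{\rm M}$, with probability tending to one. At $\lambda_{\rm M}$, the middle-group density $\partial f/\partial(\beta\mu_{\rm M})$ jumps from at most $\gamma$ to at least $1-\gamma$. The transition is located at*

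$$\mu_{\rm M}=a+Tf_{\rm L}+O(Te^{-\kappa/T}). \tag{4.1}$$

*In CR the two orientations are equally likely, and the numbers of horizontal and vertical bonds differ by at least $(1-2\gamma)N$.*

*Proof.* The function $f$ is convex in $y=\beta\lambda$. Suppose that CR has probability at least $\rho>0$ along a subsequence of $n$. Since $N_{\rm M}\ge(1-\gamma)N$ in CR,
$$Z(y+t)\ge\rho\,e^{t(1-\gamma)N}Z(y)\qquad(t>0),$$
so the right derivative of $f$ is at least $1-\gamma$. In the same way, if EL has probability bounded below along a subsequence, the left derivative is at most $\gamma$. By Theorem 1, one of these alternatives holds at every $y$.

By Eq. (3.4), the slope of $f$ is close to 0 at $\lambda=-\lambda_0/2$ and close to 1 at $\lambda=\lambda_0/2$. Convexity then forces the slope to cross the interval $(\gamma,1-\gamma)$ at a single point $y_{\rm M}=\beta\lambda_{\rm M}$. It also excludes CR below this point and EL above it.

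Between $y_{\rm M}$ and $f_{\rm L}$, the slopes of $f$ and of $\max(f_{\rm L},y)$ differ by at least $1-\gamma$. Equation (3.4) therefore gives Eq. (4.1). The last statement follows from Theorem 1 and the symmetry of the torus. ∎

Range (A) contains the values $a=0.7$, $b=0$, $c_{\rm Mv}=0.4$, $c_{\rm ME}=0.01$, $c_{\rm Ev}=0.04$, $\mu_{\rm E}=-5$ used in Fig. 5 of Ref. 5. In this range the crystal coexists with a solution whose monomer density is at most $\gamma$.

**2. Melting temperature and latent heat:** We now take range (B) with $\mu_{\rm E}=c_{\rm Ev}=0$ and vary $T$ at fixed chemical potentials. Let $s_0$ be the entropy per site of all arrangements of dimers and solvent in which no two dimers face each other across a cell.

**Theorem 3.** *For every sufficiently small $\lambda>0$ there is a single temperature $T_{\rm M}<T_0$ such that the system is CR for $T<T_{\rm M}$ and EL for $T_{\rm M}<T<T_0$. The transition is first order. The pressure at melting, the melting temperature, the latent heat $L$ per site and the entropy of fusion $\Delta s$ per site are*

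$$P_{\rm r}=\mu_{\rm M}-a,\qquad T_{\rm M}=P_{\rm r}/s_0,\qquad L=P_{\rm r},\qquad\Delta s=s_0, \tag{4.2}$$

*up to relative errors $O(e^{-c_0/\lambda})$ for some $c_0>0$.*

*Proof.* Any dimer configuration can be freed of facing pairs by removing at most $N_{\rm p}$ dimers. Summing over the removed set gives
$$s_0\le f_{\rm L}\le s_0+2e^{-\beta a}.$$
Outside the window $s_0/2\le\beta\lambda\le2s_0$, the phase is therefore fixed by Eq. (4.1). Inside it, Eq. (3.4) gives

$$f=\max(s_0,\beta\lambda)+O(\xi), \tag{4.3}$$

where $\xi$ is exponentially small in $1/\lambda$ and may be chosen larger than $\gamma$.

The function $f$ is convex in $\beta$, and its derivative is minus the mean of $\mathcal H/N$. In CR we have $\mathcal H/N\le-\lambda+C\xi$. In EL we have $\mathcal H/N\ge-C\xi$, since $u_x\ge0$ on class-0 cells. The argument of Theorem 2, now in the variable $\beta$, gives a single point $\beta_{\rm M}=(s_0+O(\xi))/\lambda$ at which

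$$f'(\beta_{\rm M}-)\le C\xi,\qquad f'(\beta_{\rm M}+)\ge\lambda-C\xi .$$

Convexity and Eq. (4.3) give the opposite bounds:

$$f'(\beta_{\rm M}-)\ge f(\beta_{\rm M})-f(\beta_{\rm M}-1)\ge-C\xi,$$
$$f'(\beta_{\rm M}+)\le f(\beta_{\rm M}+1)-f(\beta_{\rm M})\le\lambda+C\xi .$$

The jump of $f'$ is $L$. Finally, $\Delta s=\beta_{\rm M}L$ and $P_{\rm r}=f/\beta_{\rm M}$. ∎

The constant $s_0$ is easily bounded. Each of the $2N$ dimer positions excludes eight others. A $d$-regular graph on $V$ vertices has at least $(d+2)^{V/(d+1)}$ independent sets [22]. Also, $s_0$ cannot exceed the unrestricted monomer–dimer entropy $0.66279\ldots$ [23]. Hence

$$0.511<\tfrac29\ln10\le s_0<0.663 . \tag{4.4}$$

**3. Solvent density and DP:** In CR, both the solvent and the end-groups have density at most $\gamma$. The DP of the crystal thus obeys $M_{\rm C}\ge e^{\delta/T}/C$. In range (A) every end-group lies on a defective cell, and the bound improves to $M_{\rm C}\ge e^{\kappa/T}/C$.

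The liquid of Theorem 3 is concentrated. There are at most $e^{0.508N}$ sets of fewer than $0.14N$ bonds. Each EL configuration has weight at most $e^{\beta\lambda N_{\rm M}}\le e^{C\gamma N}$, whereas $Z\ge e^{0.511N}$. So with probability tending to one the liquid has at least $0.14N$ bonds. Since $N_{\rm M}\le\gamma N$, monomers fill more than 27% of its sites, and its DP is $M_{\rm L}=2+O(\gamma)$.

The drop in DP on melting, seen on the cactus [5], thus also occurs on the square lattice.

**4. Solvent quality:** The condition $c_{\rm Mv}>a/2$ in range (A) cannot be relaxed to $c_{\rm Mv}>0$. At $T=0$, the crystal and the pure solvent can coexist only at $\mu_{\rm M}=a$. There, the state with every second row empty has $\mathcal H/N=c_{\rm Mv}-a/2$. For $c_{\rm Mv}<a/2$ it is more stable than both. This qualifies the expectation in Ref. 5 that any repulsive monomer–solvent contact produces such coexistence.

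**5. Chain rigidity:** At $P_{\rm r}=1$, the cactus gives first-order melting only for $a$ above about 0.6 [5]. We find a first-order transition for every $0\le a<1$ in range (A), and for every $0<a<1$ in range (B). The cactus threshold is therefore not a general requirement of the model. By Eq. (4.2), at fixed $\mu_{\rm M}$ the melting temperature falls linearly with $a$, to leading order. The hairpin energy and the contact energies $c_{\rm Mv}$ and $c_{\rm ME}$ affect it only through exponentially small terms.

## V. Conclusions

We have proved that the Rane–Gujrati model has a first-order transition on the square lattice, between an orientationally ordered crystal of long chains and a phase almost free of middle-groups. We located the transition to exponential accuracy. For melting into the concentrated liquid, we also obtained the melting temperature, the latent heat, the entropy of fusion and the change in DP. The exclusion of rings was kept throughout.

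The temperature $T_0$ is small, and we have not estimated it. We have not excluded weaker forms of order within the liquid. The order of the transition into a dense melt of long chains remains open.

## Appendix

### A. Proof of Lemma 1

**Single cells.** For a cell with four M corners, Eq. (2.2) gives the following values.

| Bonds in the cell | none | one | two adjacent | two opposite | three |
|---|---|---|---|---|---|
| $U_x$ | $2-a$ | $1-a$ | $1-a$ | $0$ | $1+b$ |

In each case $U_x\ge(1-a)g_x/2$.

In range (A) there are three further cases.

- A cell with three M corners and one solvent corner has $g_x\ge1$, so $U_x\ge\frac12+c_{\rm Mv}-\frac34a>(1-a)/2$.
- A cell with one or two M corners and otherwise solvent has $U_x\ge c_{\rm Mv}-a/2$.
- A cell with an E corner has $U_x\ge e_x(-\mu_{\rm E}-3a)/4\ge e_x\kappa/8$. Each end-group thus contributes at least $\kappa/2$ in all.

In range (B), call an unbonded edge between an M site and a non-M site a *contact*. A cell containing a contact has $U_x\ge2+b-\frac34a\ge\kappa/2$, and each contact lies in two cells. A non-M site has at most one bond. So a cell with both M and non-M corners but no contact is of one of two kinds:

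- a *corner cell*, with one M bonded to two E's, for which $U_x=\frac12-\frac a4$;
- a *side cell*, with two adjacent M's each bonded to an E, for which $U_x\ge a/2$.

This proves (i).

**Components.** For (ii), let $Y$ consist of the component and all cells it encloses. Let $q$ be the class of the surrounding cells.

*Case $q=1$ ($q=2$ is the same).* Continue the perfect horizontal crystal outside $Y$. Let $\Delta$ be the finite nonempty set of edges on which the result differs from that crystal. The sites of odd degree in $\Delta$ are exactly the end-groups.

In range (A), if there is an end-group then there are at least two, and we are done. In range (B), if there is a non-M site, take one maximizing $x_1+x_2$. Its upper and right neighbors are M sites and at most one is bonded to it. This gives a contact, and we are done.

We may therefore assume that all degrees in $\Delta$ are even, and in range (B) that all sites are M. The leftmost column touched by $\Delta$ then contains a vertical edge of $\Delta$. The cell to its left is a hairpin, with $U_x=1+b$. The rightmost column gives a second hairpin.

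The top row touched by $\Delta$ contains a missing horizontal bond. If both its endpoints are M sites, the cell above it has $U_x=1-a$. Otherwise the row contains a maximal run of solvent sites. The cells above the two ends of this run have three M corners each and together contribute at least $1-a$. The bottom row contributes the same. All these cells are distinct, and their total is at least $2(1+b)+2(1-a)=\kappa$.

*Case $q=0$.* In range (A), $Y$ contains an entire chain and hence two end-groups.

In range (B) we may assume that $Y$ has no contact. An M site maximizing $x_1+x_2$ is then bonded to end-groups above it and to its right. Its other two neighbors are M sites. Its four cells are one corner cell, two side cells, and a cell with four M corners in which it contributes to $g_x$.

The four extremal directions $\pm x_1\pm x_2$ give four distinct such sites. They yield four corner cells, at least four side cells, and four contributions to $g_x$ in cells with four M corners. The total is at least

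$$4\left(\tfrac12-\tfrac a4\right)+4\cdot\tfrac a2+4\cdot\tfrac{1-a}2=4-a\ge\kappa,$$

because $b\le a/2$. ∎

### B. Proof of Lemma 2

**The patchwork.** Let $\alpha=|A|/N>0$. Draw independent configurations from $\nu$. Translate the $j$th, together with a copy of $A$, by an independent uniform vector $v_j$, and call the results $\omega^j$ and $A_j$. Let $J(x)$ be the first $j$ with $x\in A_j$. Define $\sigma^*_x$ to be the value of $\sigma_x$ in $\omega^{J(x)}$. All entropies below are conditional on the translations, and all averages include them.

Let $V$ be a random subset of $A$, independent of $\sigma$, that contains each site with probability $\rho$. Ordering $A$ and applying the chain rule gives Shearer's inequality,

$$\langle S(\sigma_V)\rangle\ge\Big\langle\sum_{x\in V}S(\sigma_x\mid\sigma_y,\ y\in A,\ y<x)\Big\rangle=\rho\,S(\sigma_A).$$

Each site of $A_j$ lies in no earlier copy with probability $(1-\alpha)^{j-1}$. Summing over $j$ gives

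$$S(\sigma^*)-\beta\Big\langle\sum_xu_x(\omega^{J(x)})\Big\rangle\ge F_\nu(A)/\alpha . \tag{B.1}$$

The *seam* $\Sigma$ is the set of $x$ for which $J$ is not constant on $Q(x,5)$. If $i$ is the least value of $J$ there, then $x\in\partial A_i$ and $x$ lies in no earlier copy. Hence

$$\langle|\Sigma|\rangle\le|\partial A|/\alpha. \tag{B.2}$$

We shall turn $\sigma^*$ into an allowed configuration $\tilde\omega$ and apply

$$\ln Z\ge S(\tilde\omega)-\beta\langle\mathcal H(\tilde\omega)\rangle. \tag{B.3}$$

Bonds will be deleted only at seam sites. Deletions can be undone from the values of $\sigma^*$ within distance 1 of $\Sigma$, so they lose at most $C\langle|\Sigma|\rangle$ of entropy.

**Part (a).** Delete all bonds at seam sites. Each remaining connected piece comes from a single $\omega^j$, so $\tilde\omega$ is allowed. The bonds left at the corners of a cell $x$ are a subset of those in $\omega^{J(x)}$, and all of them survive if $x$ is farther than 2 from $\Sigma$.

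Every cell therefore has class 0, and $\beta\mathcal H(\tilde\omega)$ exceeds $\beta\sum_xu_x(\omega^{J(x)})$ by at most $C|\Sigma|$. Use Eq. (B.3) for the partition function restricted to class 0, together with Eqs. (B.1) and (B.2), and multiply by $\alpha$. This proves (a).

**Regular sites.** Let $x\in\Sigma$, with $i$ as above. Call $x$ *regular* if

1. it is clean in $\omega^i$;
2. $J$ takes only two values $i<j$ on $Q(x,R)$, and the strip of $x$ is entirely of class $q$ in $\omega^j$.

Condition 1 fails at no more than $I/\alpha$ sites on average. Condition 2 can fail in two ways.

First, a copy earlier than $i$ may meet $Q(x,R)$ without containing $x$. The mean number of such sites is at most

$$\sum_i(i-1)(1-\alpha)^{i-2}\,\frac{|\partial_RA|}{N}\,|\partial A|\le\iota\,\frac{|\partial A|}{\alpha}.$$

Second, the first later copy that meets $Q(x,R)$ may fail to contain it, or may have an impure strip at $x$. The position of $x$ relative to that copy is uniform on $A\cup\partial_RA$, so this has conditional probability at most $\iota$.

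Altogether, the mean number of irregular seam sites is at most

$$(I+2\iota|\partial A|)/\alpha. \tag{B.4}$$

**Part (b), $q=0$.** Repair as in part (a). A cell within distance 2 of a regular site has class 0 in $\omega^{J(x)}$ and costs at most $C$. Any other affected cell is within distance 2 of an irregular site and costs at most $C\beta$. Equations (B.1)–(B.4) give Eq. (3.2).

**Part (b), $q=1$ ($q=2$ is the same).** Near a regular site, $\sigma^*$ is a perfect horizontal crystal. Call $x$ a *junction* if $J$ differs at $x$ and at its left neighbor. Call a junction *usable* if it is regular and the 21 rows centered on it lie between two consecutive horizontal grid lines of $A_i$. These lines are at least $R/4$ apart. So the mean number of regular junctions that are not usable is at most $C|\partial A|/(R\alpha)$.

Delete all bonds at irregular seam sites and at unusable junctions. Let $n_{\rm d}$ be the number of these sites. Then

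$$\alpha\langle n_{\rm d}\rangle\le I+(2\iota+C/R)|\partial A| . \tag{B.5}$$

No site now has more than two bonds. A ring must contain consecutive bonds from different copies, so it passes through a usable junction.

Beside a usable junction $x$, on the side away from $A_i$, lies a rectangle of length $R/4$ and height 21. On it $J=j$ and $\sigma^*$ is perfect. The *stretch* of $x$ is the part of its row in this rectangle at distances between 20 and $R/10$ from $x$. No seam site lies within distance 4 of the stretch. A ring through $x$ contains its stretch.

We now remove the rings one at a time. The operations below only merge connected pieces. Hence each stretch stays within one piece, as does the row segment immediately above it.

Take a ring and a stretch contained in it. Suppose the segment above this stretch belongs to the same ring. Then the junction above $x$ is usable too: otherwise its bonds were deleted, and that segment lies on an open chain. Moving upward, we must therefore reach, before the next grid line, a stretch on the ring whose upper segment belongs to a different piece.

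Insert a fold between this stretch and the segment above it. This merges the ring with the other piece and reduces the number of rings by one. Repeat until no ring remains. Each junction is used at most once, so the number $n_{\rm f}$ of folds is at most $|\Sigma|$.

We choose each fold uniformly among the cells along its stretch that are at distance at least 3 from all earlier folds. At most four other stretches come close enough to matter, so there are at least $R/20$ choices. Each fold adds exactly $\kappa$ to the energy. Thus

$$\mathcal H(\tilde\omega)\le\sum_xu_x(\omega^{J(x)})+\kappa n_{\rm f}+Cn_{\rm d}. \tag{B.6}$$

The list of junctions used carries entropy at most $C\langle|\Sigma|\rangle$. Given this list, the folds can be read off from $\tilde\omega$, because the rectangles were perfect before folding. So $\sigma^*$ and all the fold positions can be recovered from $\tilde\omega$, this list, and the values of $\sigma^*$ near $\Sigma$. Therefore

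$$S(\tilde\omega)\ge S(\sigma^*)+\langle n_{\rm f}\rangle\ln(R/20)-C\langle|\Sigma|\rangle. \tag{B.7}$$

The net cost of a fold is $\beta\kappa-\ln(R/20)\le\delta\beta+C$. Insert Eqs. (B.6) and (B.7) in Eq. (B.3), use Eqs. (B.1), (B.2) and (B.5), and multiply by $\alpha$. The result is Eq. (3.2). ∎

### C. Proof of Lemma 3

We record the following data:

- the set $X$ of defective cells in $B$;
- for each $x\in X$, the values of $\sigma$ on $Q(x,1)$, the weight $w_x$, and the classes of the neighboring cells;
- the classes of the cells in $B\cap\partial B$, or of one cell if $B=\mathbb T$.

These data determine the class of every cell of $B$. They also determine $\sigma_x$ and $u_x$, except on the set $\Lambda$ of class-0 cells in $B$.

Conditionally on the data, Lemma 2(a) applies to $\Lambda$, and $|\partial\Lambda|\le C(|X|+|\partial B|)$. On crystalline cells, $-\beta u_x=\beta\lambda\le f_*$. On defective cells, $-\beta u_x\le f_*-\beta U_x+C$, since $f_*\ge\max(0,\beta\lambda)$. Hence

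$$F_\nu(B)+\langle W(B)\rangle_\nu\le f_*|B|+C|\partial B|+S({\rm data})-\Big\langle\sum_{x\in X}(\beta U_x-w_x-C)\Big\rangle .$$

By the Gibbs inequality, the last two terms together are at most

$$\ln\sum_{\rm data}\ \prod_{x\in X}e^{-\beta U_x+w_x+C}. \tag{C.1}$$

Group $X$ into clusters by linking cells at distance at most $m_0$. There are at most $C^k$ clusters of $k$ cells through a given site, counting their data. By Lemma 1(i), each cell contributes a factor of at most $Ce^{-\beta\tau/2}$. There are three kinds of cluster.

- Clusters with more than $m_0$ cells have total weight at most $Ce^{-\beta\tau m_0/2}\le Ce^{-\beta\kappa}$ per site.
- A cluster with at most $m_0$ cells that is farther than $m_0$ from the complement of $B$ contains an entire component and all the defective cells it encloses. Its cells have $w_x=1$. By Lemma 1(ii), these clusters also have total weight at most $Ce^{-\beta\kappa}$ per site.
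- The remaining clusters pass through one of at most $C|\partial B|$ sites. They have total weight at most 1 per such site.

The sum in Eq. (C.1) is at most $C^{|\partial B|+1}\prod_{\rm clusters}(1+{\rm weight})$. Its logarithm is therefore at most $Ce^{-\beta\kappa}|B|+C|\partial B|$ for large $n$. This proves Eq. (3.3). By Eq. (2.3), we may replace $f_*$ by $f$ after enlarging $C_1$. ∎
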